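\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Res}{Res}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\hilb}{\Hilb^n(\IC^2)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Differential equations for Chern classes of Hilbert schemes]
{Differential equations for the Chern classes of Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the universal series attached to an arbitrary multiplicative
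class of the tangent bundle on Hilbert schemes of points satisfy nonlinear
differential equations. An equation of Toda type expresses the integrals of
this class against the characteristic classes of the tautological bundle, on
generalized Kummer varieties and on Hilbert schemes of K3 surfaces, through
the values of the corresponding genus. A Monge--Amp\`ere equation extends
Boissi\`ere's Catalan formula. The associativity equation of Kontsevich and
Manin computes all Chern numbers of the generalized Kummer varieties. We deduce
a positivity theorem valid in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective complex surface, $S^{[n]}$ its Hilbert scheme of
$n$ points, $T$ the tangent bundle of $S^{[n]}$ and $B=\cO_S^{[n]}$ the
tautological bundle. Ellingsrud--G\"ottsche--Lehn \cite{EGL} proved that the
characteristic numbers of $T$ and $B$ are governed by universal series, and
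Boissi\`ere \cite{B} proved the analogous statement for the Chern classes
themselves. The problem is then to find these series. For the classes, the
coefficients with one or two Nakajima operators were found in
\cite{B,BNW,NW2}. For the numbers, the strongest results concern special
classes of $T$: the trivial class and the Todd class \cite{GM}, or the total
Chern class, for which the vertex operator of Carlsson--Okounkov \cite{CO}
leads to quasimodular forms \cite{C,ACCX,WZ}. A general Chern number is a
product of several Chern classes, and falls outside these cases.

In this paper we treat an arbitrary multiplicative class, in the symplectic
situation. Let $w(z)=1+w_1z^2+w_2z^4+\cdots$ be an even power series and set
$w(T):=\prod w(t)^{1/2}$, where $t$ runs over the Chern roots of $T$. On a
holomorphic symplectic manifold every multiplicative class of $T$ has this
form, and $w=1+z^2$ gives $\sum_k(-1)^kc_{2k}(T)$. Let $A=A(x)$ be a generic
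function, that is, let $A,A',A'',\ldots$ be indeterminates. Set
$A(x+B):=\prod_j A(x+\beta_j)$, expanded by Taylor's formula in the Chern roots
$\beta_1,\ldots,\beta_n$ of $B$. Denote by $K_n$ the generalized Kummer variety
of dimension $2n-2$, contained in the Hilbert scheme of $n$ points of an abelian
surface. We study the series:
\begin{align*}
F&:=\sum_{n\geq1}\frac{(-1)^{n-1}q^n}{n^4}\int_{K_n}w(T)\,A(x+B),\\
Z&:=\sum_{n\geq0}(-q)^n\int_{S^{[n]}}w(T)\,A(x+B)\qquad(S\text{ a K3 surface}).
\end{align*}
A superscript $0$ means $A=1$. Thus $F^0=\sum f_nq^n$ and $Z^0$ list the values
of the genus $w$; we write $f_n(w)$ when necessary. Let $E$ be defined as $F$,
with the additional factor $\sum_j(\log A)''(x+\beta_j)$ under the integral.
Set $D:=q\,\partial/\partial q$.

\begin{theorem}\label{th:toda}
Set $Q:=qA\exp(F_{xx})$ and $V(q):=\sum n^3f_nq^n$. Then, for every $w$:
\begin{align}
D^2F&=\sum_{n\geq1}n^2f_n\,Q^n,\label{eq:toda}\\
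Z&=Z^0(Q)\cdot\frac{(DQ)^2-V(Q)\,Q_x^2}{Q^2}\cdot\exp(-F_{xx}-E).\label{eq:K3}
\end{align}
\end{theorem}

Equation (\ref{eq:toda}) is a recursion for $F$ in which $w$ enters only through
the numbers $f_n$. For $w=1$ it is the dispersionless Toda equation, known in
this context from \cite{OS,LQW,MN}. For $w=1+z^2$ the underlying limit shape
problem was studied by Grekov--Nekrasov \cite{GN} by means of an elliptic curve.

It has been asked whether all Chern numbers of $K_n$ and of $S^{[n]}$, for $S$ a
K3 surface, are positive (see \cite{NW1,OSV}). We do not settle this question.
On $\hilb$, however, one has $T=B+B^*$ in $K$-theory \cite{B}, and we prove
positivity in all dimensions when this substitution is made in every factor but
one. Let $m_\rho(B)$ be the monomial symmetric function of the $\beta_j$
attached to a partition $\rho$.

\begin{theorem}\label{th:pos}
Let $X$ be a generalized Kummer variety or a Hilbert scheme of points of a K3
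surface, of dimension $2d$. If $|\rho|=2d-2k$, then
$$(-1)^{d-k}\int_Xc_{2k}(T)\,m_\rho(B)\geq0.$$
If $k\geq1$ and $k+k_1+\cdots+k_r=d$, then
$$\int_Xc_{2k}(T)\,c_{2k_1}(B\oplus B^*)\cdots c_{2k_r}(B\oplus B^*)>0.$$
\end{theorem}

We turn to the classes. Let $\IC^*$ act on $\IC^2$ with weights $\ve,-\ve$.
Identify the equivariant cohomology of $\coprod_n\hilb$ with the polynomials in
$\ve,p_1,p_2,\ldots$, where $p_k$ is the Nakajima operator $\mathfrak q_k(1)$.
Set $\cC:=\sum_nw(T\hilb)$.

\begin{theorem}\label{th:MA}
For $2\leq k\leq n$, the coefficient of $p_kp_1^{n-k}$ in $\log\cC$ has the form
$\ve^{2n-2k}(r_{k,n}+O(\ve))$. Set $r_{1,n}:=nf_n$, and $r_{k,n}:=0$ for $n<k$.
Then for $k\geq2$:
$$
n^2\,r_{k,n}=\frac12\sum_{\substack{k_1+k_2=k-1\\ n_1+n_2=n}}
(k_1n_2-k_2n_1)^2\;r_{k_1,n_1}\,r_{k_2,n_2}.
$$
For $w=1+z^2$ one has $r_{1,n}=\sigma(n)$, the sum of the divisors of $n$, and
$r_{k,n}>0$ for all odd $k\leq n$.
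\end{theorem}

For $w=1+z^2$ the recursion gives $r_{3,3}=\frac13$, $r_{5,5}=\frac25$ and
$r_{7,7}=\frac57$. The Catalan numbers of \cite{B} are thus produced from the
Euler numbers $n^3\sigma(n)$ of the Kummer varieties.

It remains to find the numbers $f_n$. Write $q=e^s$ and $v=\tau^4$.

\begin{theorem}\label{th:wdvv}
For every $w$ there is a unique series $\Phi=\sum_{n\geq1}\Phi_n(v)q^n$, where
$\Phi_n$ is a polynomial of degree at most $n$ with coefficient $f_n(w)$ at
$v^n$, such that $\Gamma:=\Phi-\frac{\tau^4}{24}-\frac12\log\tau$ satisfies
$$
4\,\Gamma_{sss}=\Gamma_{s\tau\tau}^2-\Gamma_{\tau\tau\tau}\,\Gamma_{ss\tau}.
$$
Its constant terms are $\Phi_n(0)=f_n\big((1+z^2)w\big)$.
\end{theorem}

Up to scaling, this is the equation which counts plane rational curves
\cite{KM}. Since $f_n(w(uz))=u^{2n-2}f_n(w)$, one can start from $w=1$ and apply
the theorem $r$ times to reach $w=\prod_j(1+u_j^2z^2)$. The coefficients of
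$n^4f_n$ are then all the Chern numbers $\int_{K_n}c_{2k_1}\cdots c_{2k_r}$.

The proofs go as follows. Universality reduces everything to sums over
partitions (\S\ref{s:univ}). For $\ve\to0$ these sums obey a loop equation, of
the kind introduced by Nekrasov \cite{N} (see also \cite{BGG}). We cannot solve
it for general $w$. But $w$ enters only through a convolution operator, so that
the solutions of the linearized equation depend only on two branch points, and
are invariant under translation (\S\ref{s:plane}). The theorems are drawn from
this fact. Such a use of translation invariance goes back to M.~G.~Krein's work
on convolution equations on an interval. The construction of a Frobenius algebra
from branch points is due to Dubrovin and Krichever \cite{D,Kr}, and
(\ref{eq:K3}) has the shape of the genus one formula of Dijkgraaf--Witten
\cite{DW}.

\section{Universal formulas}\label{s:univ}

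{\it Conventions.} All series are formal. Set $R_0:=\IQ[w_1,w_2,\ldots]$ and
$R:=R_0[A^{\pm1},A',A'',\ldots]$, with its derivation $\partial_x$. For a series
in one variable such as $V$, a dot stands for $D$. For a line bundle $L$ on $S$,
set $L_n:=\det L^{[n]}\otimes(\det B)^{-1}$ and
$$Z_{S,L}:=\sum_{n\geq0}(-q)^n\int_{S^{[n]}}w(T)A(x+B)\,e^{c_1(L_n)}.$$

\begin{theorem}[Ellingsrud--G\"ottsche--Lehn]
\emph{(\cite[Theorem 4.1 and proof of Theorem 4.2]{EGL})}
There exist $\gamma_1,\ldots,\gamma_4\in R[[q]]$ such that for all $S$ and $L$:
$$\log Z_{S,L}=\tfrac12L^2\,\gamma_1+LK_S\,\gamma_2+K_S^2\,\gamma_3
+c_2(S)\,\gamma_4 .$$
\end{theorem}

Let $\cZ(q;\ve_1,\ve_2):=\sum_n(-q)^n\int_{\hilb}w(T)A(x+B)$, the integrals being
defined by localization for the two-dimensional torus. Set $G:=\frac1{24}\log Z$.

\begin{proposition}\label{prop:reduction}
One has $\log\cZ(q;\ve,-\ve)=\ve^{-2}F+G+O(\ve^2)$.
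\end{proposition}

\begin{proof}
Let $S$ be toric and $L$ linearized, with weight $l_p$ at a fixed point $p$. By
localization, $\sum_p\log\cZ(qe^{l_p};\ve_1^p,\ve_2^p)$ is a power series in
$\ve_1,\ve_2$ with constant term $\log Z_{S,L}$. Take the alternating sum over
the four bundles $\cO(i,j)$, $i,j\in\{0,1\}$, on $\IP_1\times\IP_1$, linearized
so that only one fixed point survives. It shows that
$(e^{n\ve_1}-1)(e^{n\ve_2}-1)[q^n]\log\cZ$ is a power series with constant term
$[q^n]\gamma_1$. Hence $H:=\ve_1\ve_2\log\cZ$ is a symmetric power series in
$\ve_1,\ve_2$, and $D^2H(0,0)=\gamma_1$. Bott's formula on $\IP_2$ and
$\IP_1\times\IP_1$ identifies the quadratic part of $H$ with
$(\ve_1+\ve_2)^2\gamma_3+\ve_1\ve_2\gamma_4$, and $\gamma_4=G$.

To find $\gamma_1$ we follow \cite{NW1}. If $S$ is abelian, translation defines an
\'etale cover $S\times K_n\to S^{[n]}$ of degree $n^4$. The classes $w(T)$ and
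$A(x+B)$ pull back to classes coming from $K_n$, and $L_n$ pulls back to
$L^n\boxtimes L_n|_{K_n}$. Comparing the terms quadratic in $L$ in
$Z_{S,L}=\exp(\frac12L^2\gamma_1)$ gives $\gamma_1=-D^2F$. So $H(0,0)=-F$.
\end{proof}

\section{Hilbert scheme of points in the affine plane}\label{s:plane}

\subsection{Partitions}

For a cell of a partition $\lambda$, let $h$ be its hook length and $c$ its
content. Let $h(\lambda)$ be the product of the hook lengths and
$C_\lambda(t):=\sum t^c$. Denote by $c_j^+$ and $c_j^-$ the contents of the
addable and of the removable cells, so that
$$\sum t^{c_j^+}-\sum t^{c_j^-}=1-(1-t)(1-t^{-1})C_\lambda(t).$$
There is a multiset $N(\lambda,\mu)$ of $|\lambda|+|\mu|$ integers such that
\begin{equation}\label{eq:ext}
\sum_{k\in N(\lambda,\mu)}t^k=C_\lambda(t)+C_\mu(t^{-1})
-(1-t)(1-t^{-1})C_\lambda(t)C_\mu(t^{-1}),
\end{equation}
and $N(\lambda,\lambda)=\{\pm h\}$ consists of the tangent weights of $\hilb$ at
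$\lambda$ (see \cite{CO}). We write $s_{\lambda/\nu}(\alpha)$ for the skew Schur
function evaluated at $p_k=\alpha_k$; a single letter $z$ stands for the
constant sequence.

\begin{theorem}[Nekrasov--Okounkov, Carlsson--Okounkov]\label{th:CO}
\emph{(\cite{NO,CO})}
$$\prod_{k\in N(\lambda,\mu)}(z+k)=(-1)^{|\mu|}h(\lambda)h(\mu)
\sum_\nu s_{\lambda/\nu}(z)\,s_{\mu/\nu}(-z).$$
\end{theorem}

We shall also use the rational function
$$Y_\lambda(\xi):=\frac{\prod(\xi-\ve c_j^+)}{\prod(\xi-\ve c_j^-)}
=\xi\prod_{\text{cells}}\Big(1-\frac{\ve^2}{(\xi-\ve c)^2}\Big).$$
If $\Lambda$ is obtained from $\lambda$ by adding a cell of content $c$, Kerov's
formulas for the transition and cotransition probabilities \cite{K} read:
\begin{equation}\label{eq:kerov}
\Res_{\xi=\ve c}\frac1{Y_\lambda}=\frac{h(\lambda)}{h(\Lambda)},\qquad
\Res_{\xi=\ve c}Y_\Lambda=-\ve^2\frac{h(\Lambda)}{h(\lambda)}.
\end{equation}

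\subsection{Two sums over partitions}

In \emph{model I} we sum, over one partition $\lambda=\lambda_1$, the weight
$$\rho_w(\lambda;q):=\Big(\frac q{\ve^2}\Big)^{|\lambda|}
\prod_{\text{cells}}\frac{w(\ve h)\,A(x+\ve c)}{h^2}.$$
The sum is $\cZ(q;\ve,-\ve)$. Here we set $q_1:=q$ and $a_1:=x$.

\emph{Model II} is needed only for theorem \ref{th:wdvv}. Set
$W(z):=z^2+\frac14$ and $a:=a_1-a_2$, take $A=1$ and
$R:=R_0[a_1,a_2,W(a)^{-1}]$, and sum over pairs of partitions the weight
$$\rho_w(\lambda_1;q_1)\,\rho_1(\lambda_2;q_2)
\prod_{k\in N(\lambda_1,\lambda_2)}W(a+\ve k).$$

We treat both models together. In this section $q$ stands for the collection of
the $q_i=e^{s_i}$, and $D_i:=\partial/\partial s_i$. Let $\cZ$ be the total sum
and $\langle\cdot\rangle$ the normalized average. Set
$P_{i,k}:=\ve^2\sum(\ve c)^k$, summed over the cells of $\lambda_i$.

\begin{lemma}\label{lem:fact}
A joint cumulant of $r$ of the $P_{i,k}$ is $O(\ve^{2r-2})$. In particular the
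limits $\pi_{i,k}:=\langle P_{i,k}\rangle|_{\ve=0}$ exist, and the average of a
polynomial in the $P_{i,k}$ tends to the same polynomial in the $\pi_{i,k}$.
\end{lemma}

\begin{proof}
In model I the cumulant is $\ve^{2r}$ times a derivative of $\log\cZ$ with
respect to the Taylor coefficients of $\log A$, so proposition
\ref{prop:reduction} applies. The bound therefore holds for the product weight
$\rho_w\rho_1$. By the formula of Leonov--Shiryaev \cite{LS} for cumulants of
products, it extends to cumulants of $r$ polynomials in the $P_{i,k}$. By
(\ref{eq:ext}), the last factor in the weight of model II is
$W(a)^{|\lambda_1|+|\lambda_2|}\exp(\ve^{-2}\Upsilon)$, where $\Upsilon$ has
degree two in the $P_{i,k}$ and coefficients regular at $\ve=0$. The first
factor rescales the $q_i$. The second replaces a cumulant $\kappa(\cdots)$ by
$\sum_j\ve^{-2j}\kappa(\cdots,\Upsilon,\ldots,\Upsilon)/j!$, with $j$ copies of
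$\Upsilon$, and this preserves the bound.
\end{proof}

For a fixed partition $P_{i,k}=O(\ve^{k+2})$, while the weights of degree $n$ in
$q$ are $O(\ve^{-2n})$. Hence only finitely many monomials in the $P_{i,k}$
matter in each degree, and the lemma applies to power series. The limit
$F:=\ve^2\log\cZ|_{\ve=0}$ exists in model II as well, and $\pi_{i,0}=D_iF$.

\subsection{The loop equation}

Set $\cO:=R[[\xi]][[q]]\subset R((\xi))[[q]]$. From now on $\Res$ is the
coefficient of $\xi^{-1}$. The limit of $\langle Y_{\lambda_i}\rangle$ is
$Y_i=e^{\ell_i}$, where
$$\ell_i:=\log\xi-\sum_{k\geq0}(k+1)\,\pi_{i,k}\,\xi^{-k-2}.$$
Set $g_{11}:=g:=\log w$, $g_{12}=g_{21}:=\log W$ and $g_{22}:=0$. These functions
are even. Define units $U_i\in\cO$ by
$$\log U_i:=\log A(x+\xi)+\sum_j\Res_\zeta\,
g_{ij}(a_i-a_j+\xi-\zeta)\,\partial_\zeta\ell_j(\zeta).$$

\begin{proposition}\label{prop:loop}
The series $T_i:=Y_i+q_iU_i/Y_i$ belongs to $\cO$.
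\end{proposition}

\begin{proof}
By (\ref{eq:ext}), adding a cell of content $c$ to $\lambda=\lambda_i$ multiplies
the weight by $q_i\ve^{-2}h(\lambda)^2h(\Lambda)^{-2}\,\widehat U_i(\ve c)$, where
$$\log\widehat U_i(\xi):=g_{ii}(\ve)+\log A(x+\xi)+
\sum_{j}\sum_{\pm,\,l}\pm\, g_{ij}\big(a_i-a_j+\xi-\ve c_l^\pm(\lambda_j)\big).$$
By (\ref{eq:kerov}), the pole of $q_i\widehat U_i/Y_\lambda$ at $\ve c$, counted
with the weight of $\lambda$, cancels the pole of $Y_\Lambda$, counted with the
weight of $\Lambda$. So
$\langle Y_{\lambda_i}+q_i\widehat U_i/Y_{\lambda_i}\rangle$, expanded in powers
of $\ve$, contains no negative power of $\xi$. Now put $\ve=0$ and use lemma
\ref{lem:fact}.
\end{proof}

Since $T_i^2-4q_iU_i\equiv\xi^2$ modulo $q_i$, Weierstrass preparation gives
$$T_i^2-4q_iU_i=M_i^2\Delta_i,\qquad \Delta_i=(\xi-b_i)^2-4d_i,$$
with $M_i\in1+q_i\cO$ and $b_i,d_i\in q_iR[[q]]$. To first order
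$d_i=q_iU_i(0)$, so $d_i/q_i$ is a unit. With $\sqrt{\Delta_i}=\xi+O(q)$ one has
$Y_i-q_iU_i/Y_i=M_i\sqrt{\Delta_i}$. Set
$$u_i:=2\ell_i-\log(q_iU_i).$$
Only derivatives of $u_i$ and $\ell_i$ will matter. We often drop the index $i$.

\begin{lemma}\label{lem:edge}
Let $X$ be a continuous derivation of $\cO$ with $Xq_i\in q_i\cO$. Then
$\sqrt\Delta\,Xu\in\cO$, and
$$T\sqrt\Delta\,Xu\equiv M\,X\Delta\pmod\Delta.$$
\end{lemma}

\begin{proof}
Differentiating $T=Y+qU/Y$ gives $M\sqrt\Delta\,Xu=2XT-T\,X\log(qU)$. Since
$T^2\equiv4qU$, the product of the right-hand side with $T$ is congruent to
$X(T^2-4qU)\equiv M^2X\Delta$.
\end{proof}

For a family $\phi=(\phi_i)$ in $\xi^{-1}R[\xi^{-1}][[q]]$, set
$$(\cK\phi)_i:=\sum_j\Res_\zeta\,g_{ij}'(a_i-a_j+\xi-\zeta)\,\phi_j(\zeta)\in\cO.$$

\begin{lemma}\label{lem:unique}
If $\phi_i=O(\xi^{-2})$ and $\sqrt{\Delta_i}\,(2\phi-\cK\phi)_i\in\cO$ for all $i$,
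then $\phi=0$.
\end{lemma}

\begin{proof}
Let $\bar\phi$ be the part of $\phi$ of lowest degree in $q$. Then
$\xi(2\bar\phi-\cK\bar\phi)$ has no negative power of $\xi$, so $\bar\phi=0$.
\end{proof}

A \emph{vector field} $X$ is a combination of the $\partial/\partial a_i$ and
$D_i$. We let it act on the $i$-th member of a family at fixed $a_i+\xi$, that
is, with $X\xi=-Xa_i$. It then kills $A(x+\xi)$ and commutes with $\cK$, so that:
\begin{equation}\label{eq:lin}
Xu=(2-\cK)X\ell-Xs,\qquad
X\ell_i=-\frac{Xa_i}{\xi}-\frac{X\pi_{i,0}}{\xi^2}+O(\xi^{-3}).
\end{equation}

\subsection{A Frobenius algebra}

In this subsection $A=1$. The field $e:=\sum_i\partial/\partial a_i$ then acts on
$\ell,u,\Delta$ as $-\partial_\xi$. We allow vector fields with coefficients in
$R':=R[[q]][q^{-1}]$. Over this ring, $T_i$ and $e\Delta_i=-2(\xi-b_i)$ are
invertible modulo $\Delta_i$. One has
$X\Delta_i=-2(\xi-b_i)X(a_i+b_i)-4Xd_i$, and the Jacobian matrix of the functions
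$a_i+b_i,\log d_i$ is unipotent modulo $q$. Hence
$$X\longmapsto(X\Delta_i/e\Delta_i)_i\in\prod_iR'[\xi]/(\Delta_i)$$
is bijective. It defines a commutative and associative product $\circ$ on vector
fields, with unit $e$. Set
$\eta(X,X'):=\sum_i(Xa_i\cdot X's_i+X'a_i\cdot Xs_i)$.

\begin{proposition}\label{prop:frob}
The form $\eta(X\circ X',X'')$ is symmetric. If $X$ and $X'$ have constant
coefficients, then:
$$XX'\ell=(X\circ X')\,e\ell,\qquad
\eta(X\circ X',D_i)=XX'D_i\Big(F+\tfrac12\sum_ja_j^2s_j\Big).$$
\end{proposition}

\begin{proof}
As the $g'_{ij}$ are odd, the form $\sum_i\Res\phi_i(\cK\phi')_i$ is
antisymmetric. So (\ref{eq:lin}) gives
$\sum_i\Res Xu_i\cdot X'u_i=2\eta(X,X')$. By lemma \ref{lem:edge}, the difference
$Xu\cdot X'u-(X\circ X')u\cdot eu$ lies in $\cO[q^{-1}]$ and has no residue. Thus
$\eta(X,X')=\eta(X\circ X',e)$, which proves the symmetry.

Set $\phi:=XX'\ell-(X\circ X')e\ell$. By (\ref{eq:lin}), $\phi=O(\xi^{-2})$ and
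$(2-\cK)\phi=XX'u-(X\circ X')eu$. By lemma \ref{lem:edge}, modulo
$\Delta^{-1/2}\cO[q^{-1}]$ the latter is a multiple of
$$\Delta^{-3/2}\big(X\Delta\cdot X'\Delta-(X\circ X')\Delta\cdot e\Delta\big),$$
and the bracket is divisible by $\Delta$. Clearing denominators and applying
lemma \ref{lem:unique} gives $\phi=0$. The coefficient of $\xi^{-2}$ in $\phi_i$
yields $(X\circ X')a_i=XX'(\frac12a_i^2+\pi_{i,0})$, which is the last formula.
\end{proof}

In model I with $A=1$, transposition of partitions shows that $Y^0$ is odd, so
$b^0=0$ and $\pi^0_1=0$. Then $D$ corresponds to $2\dot d^0/\xi$, whose square is
the scalar $(\dot d^0)^2/d^0$. The proposition identifies this scalar with $D^3F^0$:
\begin{equation}\label{eq:wave}
V=(\dot d^0)^2/d^0,\qquad D^2\ell^0=V\,\partial_\xi^2\ell^0.
\end{equation}

\section{Tautological integrals}

In this section we use model I, and prove theorems \ref{th:toda} and
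\ref{th:pos}.

\subsection{Generalized Kummer varieties}

\begin{proof}[Proof of formula (\ref{eq:toda})]
For the moment define $Q=qA+O(q^2)$ by $d^0(Q)=d$, and set $\omega:=\log Q$.
Denote by a tilde the substitution $(\xi,q)\mapsto(\xi-b,Q)$. It preserves $\cO$,
sends $\Delta^0$ to $\Delta$, and commutes with the convolution $\cK$. For $X=D$
or $X=\partial_x-\partial_\xi$, the difference
$X\ell-\widetilde{X\ell^0}$ satisfies the hypotheses of lemma \ref{lem:unique}, by
(\ref{eq:lin}) and lemma \ref{lem:edge}. Therefore:
\begin{equation}\label{eq:compare}
X\ell=\widetilde{X\ell^0},\qquad Xu=\widetilde{Xu^0}.
\end{equation}
The coefficients of $\xi^{-2}$ and $\xi^{-3}$ in the first equality give:
$$D\pi_0=\ddot F^0(Q),\quad D\pi_1=b\,D\pi_0,\quad \partial_x\pi_0=b,\quad
\partial_x\pi_1+\pi_0=\tfrac12b^2+\dot F^0(Q).$$
Since $\pi_0=DF$, the first relation is (\ref{eq:toda}). It remains to identify
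$Q$. Apply $\partial_x$ to the second relation and $D$ to the fourth, and
subtract. The result is $(1+b_x)D\pi_0=D\omega\cdot D\pi_0$. So
$D\omega=1+DF_{xx}$, whence $Q=qA\exp(F_{xx})$.
\end{proof}

\subsection{K3 surfaces}

We start from the case $w=1$, where $\cZ$ is a hypergeometric tau function.

\begin{theorem}[Orlov--Scherbin]\label{th:OS}\emph{(\cite{OS})} For $w=1$:
$$\ve^2D^2\log\cZ=qA(x)\,\frac{\cZ(x+\ve)\,\cZ(x-\ve)}{\cZ(x)^2}.$$
\end{theorem}

\begin{proof}[Proof of formula (\ref{eq:K3})]
Below, $V,\dot V,\ddot V$ are evaluated at $Q$. Set
$$J:=(D\omega)^2-V\omega_x^2,\qquad \Xi:=24G+F_{xx}+E-\log J.$$
We must show that $\Xi=24\,G^0(Q)$.

\textsc{Step 1.} Set $L:=D^2-V\partial_x^2$. For any series $\chi$ in one
variable with coefficients in $R_0$, we claim that:
\begin{equation}\label{eq:L}
\begin{aligned}
LF_{xx}&=V(\log A)''+\dot V\omega_x^2,&\qquad LE&=V(\log A)'',\\
L\chi(Q)&=\ddot\chi(Q)J+\dot\chi(Q)\dot V\omega_x^2,&
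L\log J&=2\dot V\omega_{xx}+\ddot V\omega_x^2.
\end{aligned}
\end{equation}
Applying $\partial_x^2$ to (\ref{eq:toda}) gives $D^2\omega=(V\omega_x)_x$, hence
the two formulas on the left. The series $E$ is the derivative of $F$ when
$\log A$ varies in the direction $(\log A)''$; this gives $LE$. For the last one,
set $\kappa:=\sqrt V$ and $y_\pm:=D\omega\pm\kappa\omega_x$, so that $J=y_+y_-$.
One has $Dy_\pm=\pm(\kappa y_\pm)_x$. Differentiating once more,
$$L\log y_\pm=\pm\dot\kappa\,(y_\pm)_x\pm D\kappa_x+\kappa\kappa_{xx}.$$
The sum of these two expressions is
$2\dot\kappa(\kappa\omega_x)_x+2\kappa\kappa_{xx}
=2\dot V\omega_{xx}+\ddot V\omega_x^2$.

\textsc{Step 2.} Suppose that $w=1$, so $V=Q$. The coefficient of $\ve^2$ in
theorem \ref{th:OS} is $LG=QF_{xxxx}/12$. With (\ref{eq:L}) this gives $L\Xi=0$.
Since $\Xi$ has no constant term in $q$, it vanishes.

\textsc{Step 3.} Replace $w$ by $w^t=e^{tg}$, keeping the notation $g=\log w$. For
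a series $\psi(\xi)$, set $P(\psi):=\ve^2\sum\psi(\ve c)$, with limit $\pi(\psi)$.
Let $\delta_\psi$ be the derivation which adds $\psi(\xi)$ to $\log A(x+\xi)$, so
that $\pi(\psi)=\delta_\psi F$. Write $P^{2}(\psi)$ and $\pi^2(\psi)$ for the
values of $P\otimes P$ and $\pi\otimes\pi$ on $\psi(\xi-\zeta)$. By
(\ref{eq:ext}),
$$\ve^2\sum_{\text{cells}}g(\ve h)=P(g)
+\tfrac12P^{2}\big(g''+\tfrac{\ve^2}{12}g''''+O(\ve^4)\big).$$
The average of this function is $\ve^2\partial_t\log\cZ$. Set
$\gamma(\xi):=g(\xi)+\pi\big(g''(\xi-\cdot)\big)$. Proposition
\ref{prop:reduction} gives:
$$\partial_tF=\pi(g)+\tfrac12\pi^2(g''),\qquad
\partial_tG=\delta_\gamma G+\tfrac12\Omega+\tfrac1{24}\pi^2(g''''),$$
where $\Omega$ is the value on $g''(\xi-\zeta)$ of the bilinear form
$\xi^k\zeta^l\mapsto\delta_{\xi^k}\delta_{\xi^l}F$.

Consider the derivation $\nabla:=\partial_t-\delta_\gamma$. Applying
$\delta_{\xi^k}$ to the first equation shows that $\nabla\pi_k=0$. Since
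$\log U=\log A(x+\xi)+t\gamma$, one also has $\nabla U=0$. So $\nabla$ kills
$T,M,b$ and $d$. From $F_{xx}=\omega-\log(qA)$ and
$E=\pi\big((\log A)''(x+\cdot)\big)$ we get
$$\nabla F_{xx}=\nabla\omega+\pi(g''),\qquad \nabla E=-\pi(g'')-\pi^2(g'''').$$
Altogether:
\begin{equation}\label{eq:nabla}
\nabla\Xi=12\,\Omega+\nabla\omega-\nabla\log J.
\end{equation}

\textsc{Step 4.} Call \emph{basic} the elements of $R_0[t][[d]]=R_0[t][[Q]]$. On
them $\nabla$ acts as $\partial_t$ at fixed $d$. We show that the three terms in
(\ref{eq:nabla}) are basic. This is clear for $\nabla\omega$.

One has $\delta_\psi u=(2-\cK)\delta_\psi\ell-\psi$ and
$\delta_\psi\ell=O(\xi^{-2})$. By lemmas \ref{lem:edge} and \ref{lem:unique}, the
series $\delta_\psi\ell$ for $\psi=(\xi-b)^k$ is obtained from
$(\delta_{\xi^k}\ell)^0$ by the tilde substitution. Hence the bilinear form above
takes on $(\xi-b)^k(\zeta-b)^l$ the value
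$(\delta_{\xi^k}\delta_{\xi^l}F)^0(Q)$. As $g''(\xi-\zeta)$ is invariant under
translation, $\Omega=\Omega^0(Q)$ is basic.

Next, $Db=\partial_xD\pi_0=V\omega_x$ and $Dd=\dot d^0(Q)D\omega$. So lemma
\ref{lem:edge} and (\ref{eq:compare}), for $X=D$, give:
$$\frac{T/M}{\widetilde{T^0}/\widetilde{M^0}}\equiv
\frac{D\Delta}{\widetilde{D\Delta^0}}
=D\omega+\frac{V\omega_x}{2\dot d^0(Q)}(\xi-b)\pmod\Delta.$$
Take norms in the quadratic algebra $R'[\xi]/(\Delta)$. By (\ref{eq:wave}), the
norm of the right-hand side is $J$. The norm of $T/M$ is killed by $\nabla$, and
that of $\widetilde{T^0}/\widetilde{M^0}$ is $d$ times a basic unit. So
$\nabla\log J$ is basic.

Integrating in $t$, we find a basic series $\Xi'$ which vanishes at $t=0$ and
satisfies $\nabla\Xi'=\nabla\Xi$. By step 2, $\Xi-\Xi'$ vanishes at $t=0$. Its
term of lowest degree in $t$ is killed by $\partial_t$, so $\Xi=\Xi'$. A basic
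series is determined by its specialization to $A=1$, where $Q=q$ and
$\Xi=24G^0$. Hence $\Xi=24G^0(Q)$.
\end{proof}

\subsection{Positivity}

\begin{proof}[Proof of theorem \ref{th:pos}]
Take $w=1+z^2$. The Euler numbers computed in \cite{Go,GS} give
$$F^0=G^0=\sum_{n\geq1}\frac{\sigma(n)}nq^n,\qquad V=\sum_{n\geq1}n^2\sigma(n)q^n.$$
Call a series in $q$ \emph{positive} if its coefficients are polynomials in
$A,A',A'',\ldots$ with non-negative coefficients. Sums, products, $D$ and
$\partial_x$ preserve this property. By (\ref{eq:toda}) and induction on the
degree, $F$ and $Q$ are positive, and so is $D\omega=1+DF_{xx}$.

Now apply $L$ to $24G=24G^0(Q)+\log J-F_{xx}-E$. Using (\ref{eq:L}),
$(\log A)''=\omega_{xx}-F_{xxxx}$ and $\omega_{xx}=Q_{xx}/Q-\omega_x^2$, we find:
$$24\,D^2G=24\,VG_{xx}+24\,\ddot G^0(D\omega)^2+2VF_{xxxx}
+2\,\frac{\dot V-V}{Q}\,Q_{xx}+\frac{C}{Q^2}\,Q_x^2 .$$
Here the series in one variable are evaluated at $Q$, and
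$$C:=24(\dot G^0\dot V-\ddot G^0V)+\ddot V-3\dot V+2V.$$
The coefficient of $q^n$ in $C$ is
$$12n\sum_{k+l=n}(k-l)^2\sigma(k)\sigma(l)+(n-1)(n-2)\,n^2\sigma(n).$$
It is non-negative, and zero for $n\leq2$. By induction $G$ is positive, hence so
is $Z=e^{24G}$.

Complete $\rho$ to $n$ parts by zeros (if it has more parts, $m_\rho(B)=0$). The
coefficient of $\prod_jA^{(\rho_j)}$ in $A(x+B)$ is $m_\rho(B)/\prod_j\rho_j!$.
This proves the first inequality.

For the second, set $j:=d-k$. The class $(-1)^j\prod_ic_{2k_i}(B\oplus B^*)$ is
a product of elementary symmetric functions of the $\beta_i^2$. It is therefore a
non-negative combination of the $m_\rho(B)$, in which $\rho=(2^j)$ occurs. Since
$F=qA+\cdots$, the monomial $q^{l+j}A^l(A'')^j$ occurs in $Q^l$ for every
$l\geq1$. Taking $l=k+1$ in (\ref{eq:toda}), and $l=k$ in the term
$\ddot G^0(D\omega)^2$ above, shows that the first inequality is strict for
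$\rho=(2^j)$.
\end{proof}

\section{Chern classes of the tangent bundle on $\hilb$}

Here $A=1$, and we omit the superscript $0$. Let $\chi^\lambda_\mu$ be the
characters of the symmetric group. For $\lambda\vdash n$ set
$\Sigma_k(\lambda):=h(\lambda)\chi^\lambda_{(k,1^{n-k})}/(n-k)!$ if $k\leq n$, and
$\Sigma_k(\lambda):=0$ otherwise. The \emph{free cumulants} $R_j(\lambda)$ are
defined by inverting $Y=Y_\lambda(\xi)$ at infinity:
$\xi=Y+\sum_{k\geq1}\ve^{k+1}R_{k+1}(\lambda)Y^{-k}$.

\begin{theorem}[Kerov, Biane]\label{th:biane}\emph{(\cite{Bi})}
If $R_j$ is given weight $j$, then $\Sigma_k-R_{k+1}$ is a polynomial of weight at
most $k$ in the free cumulants.
\end{theorem}

\begin{proof}[Proof of theorem \ref{th:MA}]
\textsc{Step 1.} The fixed points correspond to the Schur functions (\cite{V},
see also \cite[\S4.3]{B}). With $z_\mu$ the order of the centralizer of a
permutation of type $\mu$, this gives:
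$$\cC=\sum_\lambda\frac{\prod w(\ve h)}{h(\lambda)}
\sum_{\mu\vdash|\lambda|}z_\mu^{-1}\chi^\lambda_\mu\,
\ve^{l(\mu)-|\mu|}\,p_\mu.$$
At the point $p_1=q/\ve^2$, $p_2=p_3=\cdots=0$, it follows that
$$\frac{\partial\log\cC}{\partial p_k}
=\frac{\langle\ve^{k+1}\Sigma_k\rangle}{k\,q^k}.$$
Each $\ve^jR_j$ is a polynomial in $\ve$ and the $P_l$. By lemma \ref{lem:fact}
and theorem \ref{th:biane}, the right-hand side has a limit at $\ve=0$, so the
$r_{k,n}$ exist. Moreover, the inverse of the limit function $Y=e^{\ell}$ is
$$\xi=e^\ell+\sum_{k,n}k\,r_{k,n}\,q^ne^{-k\ell}.$$
For $k=1$ this agrees with our definition, since $\Sigma_1(\lambda)=|\lambda|$.

\textsc{Step 2.} Let $\Psi=\xi\log\xi-\xi+O(\xi^{-1})$ be the primitive of $\ell$
in $\xi$. By (\ref{eq:wave}), $\Psi_{ss}=V\Psi_{\xi\xi}$. Consider the Legendre
transform $\Psi^*:=\xi\ell-\Psi$, as a function of $s$ and $\ell$. Since
$\Psi^*_\ell=\xi$, one has
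$$\Psi^*=e^\ell-r,\qquad r:=\sum_{k,n}r_{k,n}\,e^{ns-k\ell}.$$
The chain rule gives $\Psi_{\xi\xi}=1/\Psi^*_{\ell\ell}$ and
$\Psi_{ss}=-\Psi^*_{ss}+(\Psi^*_{s\ell})^2/\Psi^*_{\ell\ell}$. So $\Psi^*$ solves
the Monge--Amp\`ere equation
$(\Psi^*_{s\ell})^2-\Psi^*_{ss}\Psi^*_{\ell\ell}=V$, that is:
$$e^\ell\,r_{ss}=V+r_{ss}r_{\ell\ell}-r_{s\ell}^2.$$
The coefficient of $e^{ns-(k-1)\ell}$ is the announced recursion.

\textsc{Step 3.} For $w=1+z^2$, all $r_{k,n}$ are non-negative by induction. If
$3\leq k\leq n$ is odd, the recursion contains the term
$(n-k+1)^2r_{1,1}r_{k-2,n-1}$, which is positive by induction.
\end{proof}

\section{Chern numbers of the generalized Kummer varieties}

\begin{proof}[Proof of theorem \ref{th:wdvv}]
In terms of $\Phi$, the equation reads
\begin{equation}\label{eq:goal}
\big(D-(1+v)\partial_v\big)\Phi_{ss}
=\tfrac14\big(\Phi_{s\tau\tau}^2-\Phi_{\tau\tau\tau}\Phi_{ss\tau}\big).
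\end{equation}
The kernel of $n-(1+v)\partial_v$ is spanned by $(1+v)^n$, so uniqueness follows
by induction on $n$. We construct $\Phi$ as a limit of model II, in the
coordinates
$$x:=a_1,\quad a=a_1-a_2,\quad s:=s_1+s_2,\quad\theta:=s_2,\qquad q:=q_1q_2.$$

\textsc{Step 1.} We first sum over $\lambda_2$. Set
$z_\pm:=(a\pm\frac{\mathrm i}2)/\ve$, so that
$W(a+\ve k)=\ve^2(z_++k)(z_-+k)$. Let $\mathsf E_+(\alpha)$ be multiplication by
$\exp\sum\alpha_kp_k/k$ on symmetric functions, $\mathsf E_-(\alpha)$ its adjoint
for the Hall product, and $\mathsf n$ the degree operator. By theorem
\ref{th:CO}, $\cZ$ is the sum over $\lambda$ of $q_1^{|\lambda|}\prod w(\ve h)$
times the diagonal entry at $s_\lambda$ of
$$\mathsf E_+(z_+)\,\mathsf E_-(-z_+)\,q_2^{\mathsf n}\,
\mathsf E_+(-z_-)\,\mathsf E_-(z_-).$$
Move $q_2^{\mathsf n}$ to the right and use
$\mathsf E_-(\beta)\mathsf E_+(\alpha)
=e^{\sum\alpha_k\beta_k/k}\,\mathsf E_+(\alpha)\mathsf E_-(\beta)$. This gives
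$\cZ=(1-e^\theta)^{-W(a)/\ve^2}\cZ'$, with
$$\cZ':=\sum_\lambda q^{|\lambda|}\prod w(\ve h)
\sum_\nu s_{\lambda/\nu}(\alpha^+)\,s_{\lambda/\nu}(\alpha^-),\qquad
\ve\alpha^\pm_k:=\pm\mathrm i\cosh\tfrac{k\theta}2-2a\sinh\tfrac{k\theta}2.$$
Thus $F=-W(a)\log(1-e^\theta)+\Theta$, where $\Theta:=\ve^2\log\cZ'|_{\ve=0}$.
Each coefficient of $q^n$ in $\Theta$ is a polynomial in $a$ and $e^{\pm\theta}$.

\textsc{Step 2.} Put $a=y/\theta$ and expand at $\theta=0$. Then
$\ve\alpha^\pm_k=\pm\mathrm i-ky+O(\theta^2)$ is even in $\theta$, so
$$\Theta=\Phi+\theta^2\widehat\Phi+O(\theta^4),$$
where $\Phi$ and $\widehat\Phi$ are series in $q$ with coefficients polynomial in
$y$. The change $y\mapsto-y$ exchanges $\alpha^\pm$ with $-\alpha^\mp$, which
amounts to transposing $\lambda$ and $\nu$. So the coefficients of $\Phi$ are
polynomials $\Phi_n$ in $v:=y^2$. We write $y=\tau^2$.

At $\theta=0$, the sum over $\nu$ has degree $2|\lambda|$ in $y$, with leading
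term $(y/\ve)^{2|\lambda|}h(\lambda)^{-2}$. By proposition \ref{prop:reduction},
$\Phi_n$ has degree at most $n$ and its coefficient at $v^n$ is $f_n(w)$. At
$\theta=y=0$, the sum over $\nu$ is $\prod(1+(\ve h)^{-2})$, by theorem
\ref{th:CO} with $\mu=\lambda$. Then $\cZ'$ is the sum of model I for $(1+z^2)w$,
so $\Phi_n(0)=f_n((1+z^2)w)$. It remains to prove (\ref{eq:goal}).

\textsc{Step 3.} In the new coordinates $e=\partial_x$, the non-zero entries of
$\eta$ are $\eta(\partial_x,\partial_s)=1$ and
$\eta(\partial_a,\partial_\theta)=-1$, and
$$F+\tfrac12\sum a_j^2s_j=\tfrac12x^2s-xa\theta+\cG,\qquad
\cG:=\tfrac12a^2\theta-W(a)\log(1-e^\theta)+\Theta.$$
By proposition \ref{prop:frob}, $\eta(X\circ X',X'')$ is the corresponding third
derivative as soon as one of the three fields is $\partial_s$ or
$\partial_\theta$. Associativity gives
\begin{align*}
\eta(\partial_a\circ\partial_\theta,\partial_s\circ\partial_s)
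&=\eta(\partial_a\circ\partial_s,\partial_\theta\circ\partial_s),\\
\eta(\partial_\theta\circ\partial_\theta,\partial_a\circ\partial_s)
&=\eta(\partial_a\circ\partial_\theta,\partial_\theta\circ\partial_s),
\end{align*}
and these two equalities read:
\begin{align}
\cG_{sss}&=\cG_{a\theta s}^2+\cG_{aas}\cG_{\theta\theta s}
-\cG_{aa\theta}\cG_{\theta ss}-\cG_{a\theta\theta}\cG_{ass},\label{eq:W1}\\
\cG_{\theta ss}&=\cG_{\theta\theta\theta}\cG_{aas}
-\cG_{aa\theta}\cG_{\theta\theta s}.\label{eq:W2}
\end{align}

\textsc{Step 4.} In each degree in $q$ these are identities between rational
functions of $e^\theta$, so we may expand them as in step 2. The contributions of
$\cG-\Theta$ to $\cG_{aa\theta}$, $\cG_{a\theta\theta}$ and
$\cG_{\theta\theta\theta}$ are respectively
$$-\frac2\theta-\frac\theta6+O(\theta^3),\qquad
2a\Big(\frac1{\theta^2}-\frac1{12}+O(\theta^2)\Big),\qquad
W(a)\Big(-\frac2{\theta^3}+O(\theta)\Big).$$
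Set $\vt:=y\partial_y$ and $\vt_2:=\vt(\vt-1)$. On a term $\theta^j\psi(y)$, the
operators $a\partial_a$ and $\theta\partial_\theta$ act as $\vt$ and $\vt+j$. The
coefficient of $\theta^0$ in (\ref{eq:W1}) and that of $\theta^{-1}$ in
(\ref{eq:W2}) are:
\begin{align*}
\Phi_{sss}&=\tfrac13\vt\Phi_{ss}+4\widehat\Phi_{ss}+N_1,\\
\vt\Phi_{ss}&=\tfrac16\vt_2\Phi_s-\tfrac12\Phi_{yys}
+4(2\vt+1)\widehat\Phi_s-N_2,
\end{align*}
where
$$y^2N_1:=(\vt^2\Phi_s)^2+(\vt_2\Phi_s)^2-2(\vt\vt_2\Phi)(\vt\Phi_{ss}),\qquad
y^2N_2:=2(\vt_2\Phi)(\vt_2\Phi_s).$$
Eliminating $\widehat\Phi$, and using $\partial_y^2=(\vt+1)y^{-1}\partial_y$, we
obtain:
\begin{equation}\label{eq:elim}
(\vt+1)\Big(\Phi_{sss}-\frac{1+y^2}{2y}\Phi_{yss}\Big)=(2\vt+1)N_1+DN_2.
\end{equation}

Let $N_3$ be the right-hand side of (\ref{eq:goal}). The cross terms of two
monomials $y^iq^k$ and $y^jq^l$ in the quadratic expressions $N_1$, $DN_2$, $N_3$
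are $2ij\,y^{i+j-2}q^{k+l}$ times
\begin{align*}
\nu_1&=(2ij-i-j+1)kl-i(i-1)l^2-j(j-1)k^2,\\
\nu_2&=(i-1)(j-1)(k+l)^2,\\
\nu_3&=(2i-1)(2j-1)kl-(i-1)(2i-1)l^2-(j-1)(2j-1)k^2.
\end{align*}
Comparing the coefficients of $k^2$, $kl$ and $l^2$ shows that
$(2i+2j-3)\nu_1+\nu_2=(i+j-1)\nu_3$. So the right-hand side of (\ref{eq:elim}) is
$(\vt+1)N_3$. As $\vt+1$ is injective on polynomials, (\ref{eq:goal}) follows.
\end{proof}

\begin{remark}
For $w=1$, the Cauchy identity evaluates $\cZ'$ and gives
$\Phi_n=\sigma(n)(v+\frac1n)$. The coefficient of $v$ in (\ref{eq:goal}) is then
the Chazy equation for the Eisenstein series $E_2$:
$$n^2(n-1)\,\sigma(n)=12\sum_{k+l=n}(5kl-n^2)\,\sigma(k)\sigma(l).$$
For $w=1+z^2$, the recursion gives
$$\Phi_1=v+1,\qquad\Phi_2=\tfrac32v^2+6v+3,\qquad
\Phi_3=\tfrac43v^3+28v^2+36v+12.$$
Hence $\int_{K_3}(c_2^2+2c_4)=3^4\cdot12=972$, in agreement with the values
$c_2^2=756$ and $c_4=108$ listed in \cite{NW1}.
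\end{remark}

\end{document}
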